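# One path and one inversion: a short proof of linear convergence of distributed gradient play on time-varying digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Nguyen and Nedić [1] showed that distributed projected gradient play converges geometrically in strongly monotone games over time-varying directed graphs with row-stochastic weights. We give a three-step proof that uses no network average, no consensus contraction and no Poincaré inequality. It recovers their rate and gives a larger range of step sizes, independent of their edge-utility parameter. One constant in the printed theorem lacks a factor $1/m$, where $m$ is the number of agents. We prove the theorem with this factor restored, and show that both of its assertions are false without it.

## 1. Setting and statement

The assumptions are those of [1]. We write $|\cdot|$ for the Euclidean norm, a prime for transposition, and $\Pi_X$ for projection onto $X$.

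**The game.** There are $m\ge2$ agents. Agent $i$ has a nonempty closed convex action set $X_i\subseteq\mathbb R^{n_i}$ and a cost $J_i$ on $\mathbb R^n=\prod_i\mathbb R^{n_i}$. The partial gradients $F_i=\nabla_iJ_i$ satisfy, for some $\mu>0$ and all $x,y\in\mathbb R^n$,

$$
|F_i(x)-F_i(y)|\le L|x-y|,\qquad \sum_i\langle x_i-y_i,\,F_i(x)-F_i(y)\rangle\ge\mu|x-y|^2 .
$$

The separate Lipschitz bounds in [1] give the first condition with $L=\max_i(L_i^2+L_{-i}^2)^{1/2}$, by the triangle and Cauchy–Schwarz inequalities. Taking $x-y$ supported on one block shows that $\mu\le L$.

As usual, the game has a unique Nash equilibrium $x^*$ [12, Theorem 2.3.3]. It satisfies $x_i^*=\Pi_{X_i}[x_i^*-aF_i(x^*)]$ for every $a>0$.

**The network.** Each directed graph $G_k$, $k\ge0$, is strongly connected and has a loop at every agent. The matrix $W_k$ is row-stochastic. Its $(i,j)$ entry is at least $w>0$ if $j\to i$ is an edge of $G_k$, and is zero otherwise. Every row has at least two positive entries, so $w\le\frac12$.

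Let $D_k$ be the diameter of $G_k$. Choose one shortest path for each ordered pair of distinct agents, and count the chosen paths through an edge. The *maximal edge-utility* $K_k$ is the largest such count, over all edges and all choices.

**The algorithm.** Agent $i$ holds an estimate $z_i^k\in\mathbb R^n$ of the joint action. Its $i$-th block $z_{ii}^k=x_i^k$ is the agent's own action. With step sizes $\alpha_{k,i}>0$ (written $\alpha_i^{k+1}$ in [1]), the update is

$$
v_i=\sum_j[W_k]_{ij}z_j^k,\qquad
z_{ii}^{k+1}=\Pi_{X_i}[v_{ii}-\alpha_{k,i}F_i(v_i)],\qquad
z_{ih}^{k+1}=v_{ih}\quad(h\ne i).
$$

**The error.** Fix probability vectors $\pi_k$ with $\pi_{k+1}'W_k=\pi_k'$, and put

$$
E_k=\sum_i\pi_{k,i}\,|z_i^k-x^*|^2 .
$$

Such vectors exist by the classical compactness argument: run the recursion backwards from time $T$, and take a diagonal subsequence as $T\to\infty$. They satisfy

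$$
\pi_{k,i}\ge w^{m-1}.\tag{1}
$$

Indeed, multiplying a nonzero nonnegative vector by $W_t$ keeps its support, and enlarges the support unless it is already full. So all entries of $W_{k+m-2}\cdots W_k$ are positive, hence at least $w^{m-1}$. The vector $\pi_k'$ is a convex combination of the rows of this product.

**The constants.** Let $\underline\alpha$ and $\bar\alpha<\infty$ be the infimum and supremum of the step sizes, and let $\ell=\bar\alpha L$. Put

$$
a_k=\frac1m\sum_i\pi_{k+1,i}\alpha_{k,i},\qquad
\epsilon_k=\frac1{a_k}\Big(\sum_i(\pi_{k+1,i}\alpha_{k,i}-a_k)^2\Big)^{1/2},\qquad
\beta_k=(\mu-L\epsilon_k)a_k ,
$$

and $\bar\epsilon=\sup_k\epsilon_k$. Note that $\underline\alpha/m\le a_k\le\bar\alpha/m$. Finally, as in [1], let

$$
\eta=\inf_k\frac{w^2\min(\pi_{k+1})}{\max(\pi_k)^2D_kK_k},\qquad
Q(\beta)=\begin{pmatrix}1-2\beta+\ell^2&2\ell\sqrt{1-\eta}\\[2pt] 2\ell\sqrt{1-\eta}&(1-\eta)(1+\ell)^2\end{pmatrix}.
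$$

By (1), $\eta>0$. Section 4 shows that $\eta\le\frac12$.

**Theorem 1** ([1, Theorem 1], with its constant corrected). *Suppose that $\bar\epsilon\le\mu/L$. Let $\beta=(\mu-L\bar\epsilon)\underline\alpha/m$, or more generally let $\beta\le\inf_k\beta_k$. Let $\lambda$ be the largest eigenvalue of $Q(\beta)$. Then*

$$
E_{k+1}\le\lambda E_k\qquad\text{for all }k\ge0 .
$$

*If $\lambda<1$, then all estimates $z_i^k$ and the joint action $x^k$ converge geometrically to $x^*$.*

**The correction.** The statement printed in [1] has $\beta=(\mu-L\bar\epsilon)\underline\alpha$. The last step in the proof of its Lemma 7 replaces $a_k$ by $\underline\alpha$, whereas only $a_k\ge\underline\alpha/m$ holds. That step also needs $\mu-L\bar\epsilon\ge0$.

This sign condition costs nothing in the convergence assertion, because $\lambda<1$ forces $\beta>0$ and hence $\bar\epsilon\le\mu/L$. The appendix shows that both changes are necessary. The other hypotheses, the norm and the remaining constants are unchanged.

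## 2. Previous results and what is new

Tatarenko and Nedić [2] proved geometric convergence of distributed gradient play for unconstrained games on a fixed undirected graph. Bianchi and Grammatico treated time-varying doubly stochastic weights [3], where the factor $1/m$ is present, and fixed row-stochastic weights [4]. The time-varying row-stochastic case is due to [1]. I know of no proof in that generality other than the one given there.

These proofs split the estimates into a network average and a disagreement, and use the fact that mixing contracts the disagreement. Later work [5, 6] does the same. In [1] the argument takes seven lemmas and two corollaries. The contraction comes from a pairwise variance identity and a Poincaré inequality, proved by counting paths in the manner of [10]. The two errors are then coupled through the matrix $Q$.

We avoid this decomposition and prove a scalar bound directly. Put

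$$
q_k=1-2\beta_k+\ell^2,\qquad
N_k=L\max_i\big(\alpha_{k,i}\sqrt{\pi_{k+1,i}}\big),\qquad
R_k=\frac{2D_k-1}{w\min(\pi_{k+1})}.
$$

**Theorem 2.** *With no restriction on $\epsilon_k$, we have $E_{k+1}\le\theta E_k$ for every $\theta>0$ such that*

$$
\theta(\theta-q_k)\ge N_k^2R_k .
$$

Theorem 1 follows by comparing constants. The quantities $K_k$, $\eta$ and $Q$ appear only in that comparison.

The new idea is the choice of the point where monotonicity is applied. We take the profile $(v_{11},\dots,v_{mm})$ and invert it in a sphere centred at $x^*$. This leaves a single error term, which is controlled by one directed path for each block.

Several ingredients are known:

- Quadratic functions weighted by $\pi_k$ come from Touri and Nedić [8].
- Nedić and Liu [7] bound the decrease of such a function along a single path, in the pure consensus problem.
- Comparing estimates with the agents' own actions is familiar from leader-following schemes [9].
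- The routine estimates (4) and (6) below are as in [1].
- The inversion identity is the classical symmetry lemma of potential theory [11, Chapter 1].

## 3. Proof of Theorem 2

The rows of $W_k$ sum to one, so we may translate coordinates and assume $x^*=0$. Put $f_i(y)=F_i(y)-F_i(0)$.

Fix $k$, and write $W,z_i,\alpha_i,D,N,R$ for the quantities at step $k$. Let $\phi=\pi_{k+1}$, and define

$$
u=(v_{11},\dots,v_{mm})\in\mathbb R^n,\qquad
r^2=\sum_i\phi_i|v_i|^2,\qquad
\Delta=E_k-r^2 .
$$

### Step 1. One path

Expand the squares below, and use $\sum_jW_{ij}z_j=v_i$ and $\phi'W=\pi_k'$. This gives

$$
\sum_{i,j}\phi_iW_{ij}|v_i-z_j|^2=r^2-2r^2+E_k=\Delta .\tag{2}
$$

In particular, $\Delta\ge0$. Let $\Delta_h$ be the contribution of block $h$ to the left side, so that $\Delta=\sum_h\Delta_h$.

Given agents $j$ and $h$, take a shortest path $j=i_0\to i_1\to\dots\to i_d=h$. If $j=h$, take the loop. Consider the sequence

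$$
z_{i_0},\ v_{i_1},\ z_{i_1},\ v_{i_2},\ \dots,\ z_{i_{d-1}},\ v_{i_d}.
$$

It has at most $2D-1$ consecutive differences. They occur in distinct terms of (2), each with coefficient at least $w\min(\phi)$. Cauchy–Schwarz in block $h$ therefore gives $|z_{jh}-v_{hh}|^2\le R\Delta_h$.

Summing over $h$ gives $|z_j-u|^2\le R\Delta$. Each $v_i$ is a convex combination of the $z_j$, so

$$
|v_i-u|^2\le R\Delta\qquad\text{for all }i.\tag{3}
$$

### Step 2. One inversion

Write $\phi_i\alpha_i=a_k+(\phi_i\alpha_i-a_k)$. Strong monotonicity, the bound $|f_i(y)|\le L|y|$ and Cauchy–Schwarz give, for every $y\in\mathbb R^n$,

$$
\sum_i\phi_i\alpha_i\langle y_i,f_i(y)\rangle
\ \ge\ a_k\mu|y|^2-L|y|\sum_i|\phi_i\alpha_i-a_k|\,|y_i|
\ \ge\ \beta_k|y|^2.\tag{4}
$$

We claim that

$$
H:=\sum_i\phi_i\alpha_i\langle u_i,f_i(v_i)\rangle\ \ge\ \beta_kr^2-Nr\sqrt{R\Delta}.\tag{5}
$$

If $u=0$, then $H=0$. In this case (5) holds because $\beta_k\le La_k\le N$ and, by (3), $r\le\sqrt{R\Delta}$.

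If $u\ne0$, then $r>0$. Let

$$
y=\frac{r^2}{|u|^2}\,u
$$

be the inverse of $u$ in the sphere of radius $r$. Dividing (4) by $r^2/|u|^2$ gives

$$
\sum_i\phi_i\alpha_i\langle u_i,f_i(y)\rangle\ge\beta_kr^2 .
$$

By the Lipschitz bound and Cauchy–Schwarz, the left side differs from $H$ by at most

$$
L\sum_i\phi_i\alpha_i|u_i|\,|v_i-y|\ \le\ N|u|\Big(\sum_i\phi_i|v_i-y|^2\Big)^{1/2}.
$$

The choice of $y$, together with (3), gives

$$
|u|^2\sum_i\phi_i|v_i-y|^2
=r^2|u|^2-2r^2\sum_i\phi_i\langle v_i,u\rangle+r^4
=r^2\sum_i\phi_i|v_i-u|^2
\le r^2R\Delta .
$$

This proves (5).

### Step 3. The gradient step

Projections are nonexpansive, and $\Pi_{X_i}[-\alpha_iF_i(0)]=0$. Hence $|z_{ii}^{k+1}|\le|u_i-\alpha_if_i(v_i)|$. The other blocks of $z_i^{k+1}$ are those of $v_i$, so

$$
|z_i^{k+1}|^2\le(1+\ell^2)|v_i|^2-2\alpha_i\langle u_i,f_i(v_i)\rangle .\tag{6}
$$

Average with the weights $\phi_i$. Then use (5), the arithmetic–geometric mean inequality and the condition on $\theta$:

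$$
E_{k+1}\ \le\ q_kr^2+2Nr\sqrt{R\Delta}
\ \le\ \Big(q_k+\frac{N^2R}{\theta}\Big)r^2+\theta\Delta
\ \le\ \theta(r^2+\Delta)=\theta E_k .\qquad\blacksquare
$$

## 4. Proof of Theorem 1

Keep the notation of Section 3. We first bound $N^2R$.

An agent has at most $1/w-1$ incoming edges other than its loop. The $m-1$ chosen paths that end at this agent each use one of these edges. Thus $m\le1+K_k(1/w-1)\le K_k/w$. Since $\max(\pi_k)\ge1/m\ge\min(\phi)$ and $w\le\frac12$, we obtain

$$
\eta\le\frac{mw\min(\phi)}{D}\le\frac1{2D},
\qquad\text{and so}\qquad
\eta R\le2m\Big(1-\frac1{2D}\Big)\le2m(1-\eta).
$$

Also $\epsilon_k\le\mu/L\le1$, so $\phi_i\alpha_i\le(1+\epsilon_k)a_k\le2\bar\alpha/m$. This gives $N^2\le2\ell^2/m$, and therefore

$$
\eta N^2R\le4(1-\eta)\ell^2.\tag{7}
$$

The right side of (6) is at most $(1+\ell)^2|v_i|^2$. So we always have $E_{k+1}\le(1+\ell)^2r^2\le(1+\ell)^2E_k$, and we may assume $\lambda\le(1+\ell)^2$.

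Let $q=1-2\beta+\ell^2$. The eigenvalue $\lambda$ is at least each diagonal entry of $Q(\beta)$, so $\lambda\ge q\ge q_k$ and $\lambda>0$. The characteristic equation gives

$$
4(1-\eta)\ell^2=(\lambda-q)\big(\lambda-(1-\eta)(1+\ell)^2\big)\le\eta\lambda(\lambda-q).\tag{8}
$$

By (7) and (8), $\lambda(\lambda-q_k)\ge N^2R$. Theorem 2 with $\theta=\lambda$ gives $E_{k+1}\le\lambda E_k$.

Finally, (1) gives

$$
|x^k-x^*|^2\le\sum_i|z_i^k-x^*|^2\le w^{1-m}\lambda^kE_0 ,
$$

which proves the convergence assertion. $\blacksquare$

**How much stronger Theorem 2 is.** Take a fixed doubly stochastic $W$ and a common step size $\alpha$. Then $\pi_k$ is uniform, $\beta_k=\mu\alpha/m$ and $N^2R=\ell^2(2D-1)/w$. Theorem 2 allows $\theta<1$ whenever $q_k+N^2R<1$, and in particular whenever

$$
\alpha\le\alpha_0:=\frac{\mu w}{mL^2D}.
$$

By (8) and $\eta\le\frac12$, the condition $\lambda<1$ of Theorem 1 requires

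$$
\alpha<\frac{\mu\eta}{mL^2}=\frac{mw}{K}\,\alpha_0 .
$$

So the guaranteed range of step sizes grows by a factor of at least $K/(mw)$. For the directed cycle with weights $\frac12$, this factor is $m-1$. The comparison is with [1] only: the spectral bounds of [3] use other parameters and can be better on well-connected graphs.

## Appendix. The correction is necessary

Nothing in this appendix is used above. In each example the actions are scalar and unconstrained, $x^*=0$, $W$ is fixed and doubly stochastic, and $\pi_k$ is uniform.

If $\eta$ is fixed and $\beta,\ell=O(\alpha)$ as $\alpha\to0$, the characteristic equation of $Q(\beta)$ gives

$$
\lambda=1-2\beta+(4/\eta-3)\ell^2+O(\alpha^3).\tag{9}
$$

### A. The one-step inequality needs the factor $1/m$

Let $W=\mathbf 1\mathbf 1'/m$, $J_i=x_i^2/2$ and $z_i^0=\mathbf 1$, with all step sizes equal to $\alpha$. Then $\mu=1$, $\bar\epsilon=0$ and

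$$
E_1/E_0=1-2\alpha/m+\alpha^2/m .
$$

The printed value $\beta=\alpha$ gives $\lambda=1-2\alpha+O(\alpha^2)$, which is smaller for small $\alpha$. The corrected value $\beta=\alpha/m$ is sharp to first order.

### B. The one-step inequality needs the sign condition

Let $m=2$, $W=\mathbf 1\mathbf 1'/2$ and $z_i^0=\mathbf 1$. Take

$$
J_1=x_1^2/2-2x_1x_2,\qquad J_2=x_2^2/2+2x_1x_2,
$$

with step sizes $\alpha$ and $\alpha^2$. Then $E_1/E_0=1+\alpha/2+O(\alpha^2)$.

Here $\bar\epsilon\le\sqrt2$, so $(\mu-L\bar\epsilon)\underline\alpha=O(\alpha^2)$. Thus $\lambda=1+O(\alpha^2)$, with or without the factor $1/m$, and the inequality fails for small $\alpha$.

### C. The convergence assertion is also false as printed

We construct a game in which the printed constant gives $\lambda<1$ but the iterates diverge.

*The network.* Let the agents be the elements of $\mathbb Z_4^d$, so that $m=4^d$. Join two agents if they differ in at most one coordinate. Give every edge, including the loops, the weight $w=1/(3d+1)$. The matrix $W$ is symmetric, with eigenvalues $1-4wj$ for $0\le j\le d$. The eigenvalue $1$ is simple, and the others have modulus at most $1-4w$.

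The diameter is $d$. A shortest path changes each coordinate at most once. If it uses a given edge, its endpoints are determined in the coordinate changed by that edge. In each other coordinate, at least one endpoint agrees with the edge, which leaves seven possibilities. Hence $K\le7^{d-1}$ and

$$
1/\eta=O\big(d^3(7/4)^d\big).
$$

*An auxiliary vector.* Let $P$ be the set of agents with odd first coordinate, and let $h=(1,0,\dots,0)$. Let $e_0\in\mathbb R^m$ be the indicator of agent $0$. Define

$$
\xi=m^{-1/2}\mathbf 1_P-\mathbf 1_{\{h,-h\}},\qquad
g=\sum_{k\ge1}\big(W^ke_0-\mathbf 1/m\big),\qquad
S=\xi'\mathbf 1,\qquad T=\xi'g .
$$

Then $|\xi|^2\le\frac52$ and $S=2^{d-1}-2$.

Each step of the random walk $W$ changes the parity of the first coordinate with probability $2w$. So $\mathbf 1_P'W^ke_0=\frac12\big(1-(1-4w)^k\big)$, and $\mathbf 1_P'g\le0$.

The first term in the series for $g_{\pm h}$ is $w-1/m$. The $k$-th term is at least

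$$
-\min\{1/m,\,(1-4w)^k\}\ge-m^{-1/2}(1-4w)^{k/2}.
$$

Thus $g_{\pm h}\ge w-O(d2^{-d})$, and $T\le-w$ for large $d$. Since $7/4<2$, we can fix $d$ so large that

$$
c:=8/\eta<-ST .
$$

*The game.* Let $\mathrm i=\sqrt{-1}$, $\chi(p)=\mathrm i^{p_1}$ and $B_{ps}=\mathrm i\,\chi(p-s)\,\xi_{p-s}$. The vector $\xi$ is even and supported on $P$, so $B$ is real and skew-symmetric. Take a common step size $\alpha$, put $\mu=c\alpha$, and let

$$
J_p(x)=\tfrac12\mu x_p^2+x_p(Bx)_p .
$$

This game is $\mu$-strongly monotone, and $L=2$ is admissible for small $\alpha$. We have $\bar\epsilon=0$, so the printed constant is $\beta=c\alpha^2$. By (9),

$$
\lambda=1-12\alpha^2+O(\alpha^3)<1\qquad\text{for small }\alpha .
$$

*Divergence.* The algorithm is a real linear map. It preserves the complex arrays of the form $z_{ps}=\chi(s)\,y_{p-s}$, and acts on them by

$$
y\mapsto Wy-\alpha\,(b'Wy)\,e_0,\qquad b=c\alpha e_0+\mathrm i\xi .
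$$

At $\alpha=0$ this map has the simple eigenvalue $1$, with eigenvector $\mathbf 1$. For small $\alpha$ it therefore has an eigenvalue $\zeta$ and an eigenvector $y=\mathbf 1+\alpha y^{(1)}+O(\alpha^2)$, both analytic in $\alpha$, with $\mathbf 1'y=m$.

Summing the coordinates of the eigenvalue equation gives $\zeta=1-\alpha\,b'Wy/m$. The terms of order $\alpha$ in the eigenvalue equation give

$$
(I-W)y^{(1)}=-\mathrm iS(e_0-\mathbf 1/m),\qquad\text{so}\qquad Wy^{(1)}=-\mathrm iSg .
$$

Consequently

$$
\zeta=1-\frac{\mathrm iS}{m}\,\alpha-\frac{c+ST}{m}\,\alpha^2+O(\alpha^3).
$$

Since $c+ST<0$, we have $|\zeta|\ge\operatorname{Re}\zeta>1$ for small $\alpha$. The real or the imaginary part of the corresponding array is an initial condition with unbounded iterates. $\blacksquare$

## References

1. D. T. A. Nguyen, D. T. Nguyen and A. Nedić, *Distributed Nash equilibrium seeking over time-varying directed communication networks*, arXiv:2201.02323.
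2. T. Tatarenko and A. Nedić, *Geometric convergence of distributed gradient play in games with unconstrained action sets*, arXiv:1907.07144.
3. M. Bianchi and S. Grammatico, *Fully distributed Nash equilibrium seeking over time-varying communication networks with linear convergence rate*, IEEE Control Systems Letters 5 (2021), 499–504.
4. M. Bianchi and S. Grammatico, *Nash equilibrium seeking under partial-decision information over directed communication networks*, arXiv:2009.04981.
5. D. T. A. Nguyen, D. T. Nguyen and A. Nedić, *Geometric convergence of distributed heavy-ball Nash equilibrium algorithm over time-varying digraphs with unconstrained actions*, arXiv:2303.16385.
6. T. Tatarenko and A. Nedić, *Fast distributed Nash equilibrium seeking in monotone games*, arXiv:2507.11703.
7. A. Nedić and J. Liu, *Lyapunov approach to consensus problems*, arXiv:1407.7585.
8. B. Touri and A. Nedić, *Product of random stochastic matrices*, IEEE Transactions on Automatic Control 59 (2014), 437–448.
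9. M. Ye and G. Hu, *Distributed Nash equilibrium seeking by a consensus based approach*, arXiv:1602.00771.
10. P. Diaconis and D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Annals of Applied Probability 1 (1991), 36–61.
11. S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.
12. F. Facchinei and J.-S. Pang, *Finite-Dimensional Variational Inequalities and Complementarity Problems*, Springer, 2003.
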